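\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=.9in]{geometry}
\providecommand{\abs}[1]{\left\vert#1\right\vert}
\providecommand{\norm}[1]{\Vert#1\Vert}
\def\T{\mathbb{T}}\def\R{\mathbb{R}}\def\sg{\mathbb{D}}
\def\p{\partial}\def\dt{\partial_t}\def\nab{\nabla}\def\ls{\lesssim}\def\ep{\varepsilon}
\def\X{\mathcal{X}}\def\Z{\mathcal{Z}}\def\U{\mathcal{U}}\def\D{\mathcal{D}}
\def\G{\mathcal{G}}\def\N{\mathcal{N}}\def\A{\mathcal{A}}\def\wt{\langle t\rangle}
\def\sM{\mathsf{M}}\def\sL{\mathsf{L}}\def\sB{\mathsf{B}}\def\sS{\mathsf{S}}\def\sH{\mathsf{H}}
\DeclareMathOperator{\diverge}{div}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\title[Stability of periodic viscous waves]{Asymptotic stability of periodic viscous traveling waves and wavy film flows without surface tension}
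\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study steady, horizontally periodic flows of a two-dimensional viscous layer with a free surface. Examples are traveling waves driven by a moving stress and films on a corrugated incline. We prove that, without surface tension, a steady flow with small velocity and pressure gradients and no stagnation point on its surface is asymptotically stable for the Navier-Stokes equations, with almost exponential decay. Neither the surface nor the bottom has to be close to flat. We also show that a stagnation point on a moving surface makes the linearized evolution unbounded. With surface tension, stagnation points are harmless and the decay is exponential.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Free boundary Navier-Stokes equations}

Let $\T=\R/L\mathbb Z$. A viscous incompressible fluid fills the region
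\[
\Omega(t)=\{(x_1,x_2)\in\T\times\R : b(x_1)<x_2<\eta(x_1,t)\}.
\]
We scale the density, the viscosity and the downward gravity to $1$. The fluid is driven by a bulk force $\mathfrak f(x_1)$ and a symmetric surface stress $\mathcal T(x_1)$, both at rest in a frame moving with velocity $ce_1$. The bottom $b$ is arbitrary if $c=0$ and constant if $c\ne0$. In the moving frame, with the hydrostatic pressure removed, the equations are
\begin{equation}\label{ns}
\begin{cases}
\dt u+u\cdot\nab u+\diverge S(p,u)=\mathfrak f,\quad \diverge u=0&\text{in }\Omega(t)\\
S(p,u)\nu=[(\eta-\sigma\mathfrak H(\eta))I+\mathcal T]\nu,\quad \dt\eta=u\cdot\nu&\text{on }\{x_2=\eta\}\\
u=-ce_1&\text{on }\{x_2=b\}.
\end{cases}
\end{equation}
Here $S(p,u)=pI-\sg u$, $\sg u=\nab u+\nab u^T$, $\nu=(-\p_1\eta,1)$, and $\mathfrak H(\eta)=\p_1(\p_1\eta/\abs\nu)$. The surface tension is $\sigma\ge0$. An inclined bottom corresponds to $\mathfrak f=\gamma e_1$.

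\subsection{Steady solutions}

Let $(u_*,p_*,\eta_*)$ be a time-independent solution of \eqref{ns} with domain $\Omega_*$. When $c\neq 0$ it is a traveling wave. Its horizontal surface velocity is
\[
U(x_1)=u_*(x_1,\eta_*(x_1))\cdot e_1.
\]
Fix an integer $N\ge10$ and put $m=N+12$. We call the steady solution \emph{$(R,\ep)$-admissible} if
\begin{equation}\label{adm}
\begin{gathered}
\norm{b}_{C^m}+\norm{\eta_*}_{C^m}+\norm{u_*}_{L^\infty}\le R,\qquad \eta_*-b\ge 1/R,\\
\norm{\nab u_*}_{C^m}+\norm{\nab p_*}_{C^m}+\norm{\mathcal T^\circ}_{C^m}\le\ep,
\end{gathered}
\end{equation}
where $\mathcal T^\circ$ is the trace-free part of $\mathcal T$. The parameter $R$ may be large. Thus both small waves of any speed and slow waves of any amplitude can be admissible. The absence of surface stagnation is quantified by
\begin{equation}\label{nostag}
U\text{ has no zero, and }\norm{U'/U}_{C^m}\le R.
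\end{equation}

\subsection{Eulerian perturbation}

Write $S_*=S(p_*,u_*)$ and $\varkappa=(1+\eta_*'^2)^{-3/2}$. The identity $\diverge u_*=0$ gives $\p_2u_*\cdot\nu=-U'$ on the surface. The linearization of \eqref{ns} is therefore
\begin{equation}\label{eul}
\begin{cases}
\dt\tilde v+u_*\cdot\nab\tilde v+\tilde v\cdot\nab u_*+\diverge S(q,\tilde v)=0,\quad\diverge\tilde v=0&\text{in }\Omega_*\\
S(q,\tilde v)\nu=(h-\sigma\p_1(\varkappa\p_1h))\nu-h\,\p_2S_*\nu+\p_1h\,Be_1&\text{on }\{x_2=\eta_*\}\\
\dt h+\p_1(Uh)=\tilde v\cdot\nu&\text{on }\{x_2=\eta_*\},
\end{cases}
\end{equation}
with $\tilde v=0$ on the bottom and $B=S_*-(\eta_*-\sigma\mathfrak H(\eta_*))I-\mathcal T$. The matrix $B$ is symmetric and $B\nu=0$. Hence $Be_1$ is \emph{tangent} to the surface. For the same reason $B$ is determined by its trace-free part $-\sg u_*-\mathcal T^\circ$, so $B=O(\ep)$.

When $\sigma=0$, the dissipation associated with the $H^s$ energy of $h$ controls $h$ only in $H^{s-1/2}$. The background produces two quadratic terms that exceed this. The term $\p_1(Uh)$ requires the $H^s$ norm, and $\p_1h\,Be_1$ requires the $H^{s+1/2}$ norm. Neither can be absorbed, however small $\ep$ is. Both are absent for a flat shear flow, where $U$ is constant and $B=0$.

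\subsection{Previous work}

The theory of viscous surface waves near rest goes back to Beale \cite{B81,B84}. For periodic layers, Nishida-Teramoto-Yoshihara \cite{NTY} proved exponential decay with surface tension. Without surface tension, Hataya \cite{H} proved algebraic decay, and Guo-Tice \cite{GT} proved almost exponential decay by their two-tier energy method. Tice \cite{T} extended that method to flat shear flow on a gentle incline by absorbing the terms generated by the shear into the dissipation. That paper is our starting point. Altizio-Tice-Wu-Yasuda \cite{ATWY} treated flat layers on an oscillating plane. Solonnikov \cite{S} studied rigidly rotating self-gravitating liquids without capillarity. In all of these works the background surface moves rigidly.

Steady Stokes flows over an uneven incline were constructed by Abergel-Bona \cite{AB}. Leoni-Tice \cite{LT} constructed the first traveling waves for the free boundary Navier-Stokes equations. Koganemaru-Tice \cite{KT} obtained periodic and inclined ones, including the case $\sigma=0$ in two dimensions. Stability of periodic traveling waves was proved for Darcy flow by Nguyen-Tice \cite{NT} and Brownfield-Nguyen \cite{BrN}. The closest result to ours is due to Banihashemi-Nguyen \cite{BN}. With $\sigma>0$, they construct large periodic waves for the Stokes and Navier-Stokes equations in every dimension, and they prove stability for the Stokes equations.

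We are not aware of a stability theorem for non-flat periodic Navier-Stokes traveling waves. Nor do we know one, even for Stokes flow, for a steady state with $\sigma=0$ whose surface is stretched by the flow. We prove both in two dimensions.

\subsection{Reformulation in a flattened coordinate system}

Let $\Omega=\T\times(-1,0)$, with coordinates $(x,y)$, top $\Sigma$ and bottom $\Sigma_b$. We label the points of the steady surface by $x_1=X(x)$, in one of two ways.
\begin{itemize}
\item If $\sigma=0$ and \eqref{nostag} holds, we use travel time. We take the \emph{constant} $\omega=L/\int_0^LU^{-1}$ and solve $\omega X'=U(X)$, $X(0)=0$.
\item Otherwise we take $X(x)=x$ and $\omega=U$.
\end{itemize}
In both cases $X$ is a diffeomorphism of $\T$ with bounds depending only on $R$, $N$ and $L$, and $\omega X'=U\circ X$. Put $Y=\eta_*\circ X$, $\nu_*=(-Y',X')$ and $\ell=\abs{\nu_*}$.

Define
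\[
\Phi^0=(X,\,Y+y(Y-b\circ X)),\qquad \Phi_*=\Phi^0+\beta(y)(\nu_*-\p_y\Phi^0).
\]
Here $\beta$ is smooth and vanishes for $y\le-\kappa$, with $\beta(0)=0$, $\beta'(0)=1$ and $-\kappa\le\beta'\le1$. The Jacobian is $J_*=(1-\beta')X'(Y-b\circ X)+\beta'\ell^2+O(\kappa)$, which is bounded below for small $\kappa$. Since $\Phi_*$ also maps $\p\Omega$ bijectively onto $\p\Omega_*$, it is a diffeomorphism onto $\Omega_*$. By construction,
\begin{equation}\label{conf}
\ell^{-1}\nab\Phi_*\text{ is a rotation at each point of }\Sigma.
\end{equation}

Fix a smooth $\chi$ that equals $1$ near $y=0$ and $0$ for $y\le-1/2$. Let $\mathcal E$ be the extension operator with horizontal Fourier symbol $\chi((1+\abs k)y)$. For a solution of \eqref{ns} we set
\[
h=(\eta-\eta_*)\circ X,\qquad\theta=\mathcal Eh,\qquad\Phi=\Phi_*+\theta e_2,\qquad v=u\circ\Phi-u_*\circ\Phi_*.
\]
The map $\Phi$ is a diffeomorphism onto $\Omega(t)$ when $h$ is small in $H^{5/2}$. Our unknowns are $\xi=(V,\zeta)$, where
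\begin{equation}\label{good}
V=J_*(\nab\Phi_*)^{-1}\big(v-\theta\,(\p_2u_*)\circ\Phi_*\big),\qquad\zeta=X'h.
\end{equation}
The expression in parentheses is Alinhac's good unknown \cite{A}. The volume of fluid is conserved, and we compare flows of equal volume, so $\int_\T\zeta=0$.

\section{Main results and discussion}

\subsection{Notation and definitions}

\textbf{Constants:} We write $a\ls b$ when $a\le Cb$ with $C$ depending only on $L,R,N,\sigma$. Time norms are taken over $(0,T)$ with $T\ge1$. Constants depend on $T$ or $\ep$ only where we say so, and $\ep$ is always assumed small.

\textbf{Norms:} We write $\norm\cdot_s$ for the norm of $H^s(\T)$, $\wt=1+t$, $\Lambda=(1-\p_x^2)^{1/2}$, and $\Pi$ for the projection onto functions of mean zero on $\T$. Set $E^s=\Lambda^{-s}L^2(\Omega)$ and $K^s=\Lambda^{-s}H^1(\Omega)$. The size of a state is
\[
[\xi]_s=\norm V_{K^s}+\norm\zeta_{s+3/2}\simeq\norm v_{K^s}+\norm{\eta-\eta_*}_{s+3/2}.
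\]
For functions of space and time we use
\begin{align*}
\norm V_{\X^s}&=\norm V_{H^1E^s}+\norm{\nab V}_{L^2K^s},\\
\norm g_{\Z^s}&=\norm g_{L^2H^{s+1/2}}+\norm g_{H^{1/4}H^s},\\
\abs\zeta_s&=\norm\zeta_{L^2H^s}+\norm{\dt\zeta}_{L^2H^{s-1}},\\
\norm\xi_{\U^s}&=\norm V_{\X^s}+\norm\zeta_{(L^2\cap L^\infty)H^{s+3/2}}+\norm{\dt\zeta}_{(L^2\cap L^\infty)H^{s+1/2}}.
\end{align*}
For forcing terms $F=(f,g,G,r)$ we use
\[
\norm F_{\D^s}=\norm f_{L^2E^s}+\norm g_{\Z^s}+\norm G_{\X^s}+\norm r_{(L^2\cap L^\infty)H^{s+1/2}}.
\]
The standard parabolic trace theorem, applied to $\Lambda^sV$, gives
\begin{equation}\label{trace}
\norm V_{L^\infty K^s}+\norm{\nab V|_\Sigma}_{\Z^s}+\norm{V|_\Sigma}_{L^2H^{s+3/2}\cap L^\infty H^{s+1/2}}\ls\norm V_{\X^s}.
\end{equation}

\textbf{Two-tier functionals:} For $n\in\{N-1,N\}$ we define
\begin{align*}
\G_n(\xi)&=\norm{\wt^{-4}\xi}_{\U^n}+\norm\xi_{\U^{n-2}}+\norm{\wt^{N-6}\xi}_{\U^1},\\
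\N_n(F)&=\norm F_{\D^n}+\norm{\wt^{N-6}F}_{\D^{n-2}}.
\end{align*}

\subsection{Statement of main results}

Initial data are always assumed to satisfy $\diverge u_0=0$, $u_0=-ce_1$ on the bottom, and $\int_\T(\eta_0-\eta_*)=0$. No further compatibility conditions are needed.

\begin{thm}\label{main}
Let $\sigma=0$, $N\ge10$ and $R\ge1$. There are $\ep_0,\delta_0>0$ with the following property. Suppose a steady solution is $(R,\ep_0)$-admissible and satisfies \eqref{nostag}. If $[\xi_0]_N\le\delta_0$, then \eqref{ns} has a global strong solution with $\G_N(\xi)\ls[\xi_0]_N$ on $(0,\infty)$. It is unique among solutions with small $\G_N$. In particular,
\[
\sup_{t\ge0}\Big([\xi(t)]_{N-2}+(1+t)^{N-6}[\xi(t)]_1\Big)\ls[\xi_0]_N.
\]
\end{thm}

Since $N$ is arbitrary, the decay is almost exponential. The next result shows that stagnation is a real obstruction.

\begin{thm}\label{stag}
Let $\sigma=0$ and let the steady solution be $(R,\ep_0)$-admissible. Consider \eqref{eul} with $\tilde v(0)=0$ and $h(0)\in H^4(\T)$ of mean zero. If \eqref{nostag} holds, then $\sup_t\norm{h(t)}_4\ls\norm{h(0)}_4$. If $U$ has a zero but does not vanish identically, then $\sup_t\norm{h(t)}_4=\infty$ for some $h(0)$.
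\end{thm}

Surface tension removes this obstruction.

\begin{thm}\label{tension}
Let $\sigma>0$ and $R\ge1$. There are $\ep_0,\delta_0,\lambda>0$ with the following property. Suppose a steady solution is $(R,\ep_0)$-admissible. If $\norm{V_0}_{K^1}+\norm{\zeta_0}_3\le\delta_0$, then \eqref{ns} has a global strong solution satisfying
\[
\norm{V(t)}_{K^1}+\norm{\zeta(t)}_3\ls e^{-\lambda t}\big(\norm{V_0}_{K^1}+\norm{\zeta_0}_3\big).
\]
It is unique among solutions that are small in the norm \eqref{tnorm}.
\end{thm}

\begin{cor}\label{ex}
The following steady solutions are asymptotically stable in the sense of Theorem \ref{main} or \ref{tension}.
\begin{enumerate}
\item For $\sigma\ge0$ and every $c\ne0$: the two-dimensional periodic traveling waves of \cite{KT} generated by small smooth $\mathfrak f(x_1)$ and $\mathcal T(x_1)$, on a flat or slightly inclined bottom.
\item For $\sigma=c=0$, $\mathcal T=0$ and $\mathfrak f=\gamma e_1$ with $\gamma\neq0$ small: a steady film flow over each smooth bottom close enough to a flat one.
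\item For $\sigma\ge0$, constant $b$, small $c$, and \emph{any} smooth profile $\eta_*>b$: a wave with that profile, generated by a suitable $\mathcal T$.
\end{enumerate}
\end{cor}

We do not treat three dimensions, or steady flows with large gradients. The instability in Theorem \ref{stag} is proved only for the linearized problem.

\subsection{Discussion and plan of paper}

We follow the strategy of \cite{T}. The terms created by the background flow are absorbed into the dissipation. The decay of a low norm then offsets the slow growth of a high norm, as in \cite{GT}. The new work consists in making the absorption possible.

\textbf{Straightening the surface flow:} In graph coordinates the transport estimate for the top norm contains the factor $\exp(Ct\norm{U'}_{L^\infty})$, which no algebraic decay can offset. In the travel time coordinate, a classical normal form for vector fields on a circle, the background transport becomes $\dt+\omega\p_x$. This preserves every Sobolev norm.

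\textbf{Removing the tangential stress:} For Stokes flow in a half-plane, a tangential boundary stress produces no normal velocity. By \eqref{conf} this classical fact can be applied to our problem up to errors of lower order. We subtract an explicit corrector and find that the normal velocity is one derivative smoother than the full velocity. The remaining effect of $\p_1h\,Be_1$ has the same order as the gravitational damping and carries a factor $\ep$, so it can be absorbed.

\textbf{Plan:} Section \ref{s_lin} carries out these two steps, and Section \ref{s_non} estimates the nonlinearities. Section \ref{s_ap} proves the energy-dissipation estimates. Sections \ref{s_zero} and \ref{s_pos} treat $\sigma=0$ and $\sigma>0$. The appendix contains the Stokes estimate used throughout.

\section{The linearized form and the surface equation}\label{s_lin}

\subsection{Flattened form}

Given $V$ on $\Omega$, let $\tilde v$ be the field on $\Omega_*$ with $\tilde v\circ\Phi_*=J_*^{-1}\nab\Phi_*V$. Define
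\begin{gather*}
\sM=J_*^{-1}\nab\Phi_*^T\nab\Phi_*,\qquad \sB V=J_*^{-1}\nab\Phi_*^T(\sg\tilde v\circ\Phi_*)\nu_*,\\
\sL V=\nab\Phi_*^T\,(u_*\cdot\nab\tilde v+\tilde v\cdot\nab u_*-\diverge\sg\tilde v)\circ\Phi_*,\qquad
\sH\zeta=\zeta/X'-\sigma\p_x(\varkappa\p_x\zeta).
\end{gather*}
Recall that $X(x)=x$ if $\sigma>0$. By \eqref{conf},
\begin{equation}\label{princ}
\text{on $\Sigma$ the principal parts of $\sL V$ and $\sB V$ are $-\ell^{-2}\diverge\sg V$ and $\ell^{-2}\sg Ve_2$.}
\end{equation}
We study the linear problem
\begin{equation}\label{lin}
\begin{cases}
\sM\dt V+\sL V+\nab q=f,\quad\diverge(V-G)=0&\text{in }\Omega\\
qe_2-\sB V=\sS\zeta+g&\text{on }\Sigma\\
V=0&\text{on }\Sigma_b\\
\dt\zeta+\p_x(\omega\zeta)=\Pi(V_2+r)&\text{on }\Sigma,
\end{cases}
\end{equation}
where $G=0$ on $\Sigma_b$ and
\begin{equation}\label{Sdef}
\sS\zeta=(\sH\zeta)e_2+\alpha_1\p_x\zeta\,e_1+\alpha_0\zeta.
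\end{equation}
The first three lines of \eqref{lin} will be called its \emph{Stokes part}. We abbreviate
\[
d_s=\norm{V_0}_{K^s}+\norm f_{L^2E^s}+\norm g_{\Z^s}+\norm G_{\X^s}.
\]

We also need a right inverse $\mathcal K$ of the divergence. On the $k$th Fourier mode put
\[
(\mathcal K\phi)_2(y)=\int_{-1}^ye^{-\abs k(y-y')}\phi(y')\,dy',\qquad(\mathcal K\phi)_1=-i\,\mathrm{sgn}(k)(\mathcal K\phi)_2.
\]
Then $\diverge\mathcal K\phi=\phi$ and $\mathcal K\phi=0$ on $\Sigma_b$. Young's inequality and one integration by parts give
\begin{equation}\label{K}
\norm{\nab\mathcal K\phi}_{K^s}\ls\norm\phi_{K^s},\qquad\norm{\mathcal K\diverge P}_{E^s}\ls\norm P_{E^s}\quad\text{if }P_2|_{\Sigma_b}=0.
\end{equation}

\begin{prop}\label{form}
There are a scalar $\alpha_1(x)$ and a vector $\alpha_0(x)$, of size $O(\ep)$ in $C^{N+5}$, such that for small $h$ the problem \eqref{ns} is equivalent to \eqref{lin} with $F=F(\xi)$. Here
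\begin{equation}\label{Gr}
r=-v_1\p_xh,\qquad G=\mathcal K\diverge P,\qquad P=(-v_1\p_y\theta,\;v_1\p_x\theta).
\end{equation}
The terms $f$ and $g$ are convergent sums of monomials of degree at least two in the perturbation, with coefficients depending on $(x,y)$. They do not contain the pressure. Specifically:
\begin{enumerate}
\item A monomial of $f$ is a product of factors $\nab\theta$, $\dt\theta$, $v$ and at most one of $\dt v$, $\nab v$, $\nab^2v$, $\nab^2\theta$, $\nab^2\theta\,\nab v$.
\item A monomial of $g$ is a product of factors $\p_xh$ and at most one of $\nab v|_\Sigma$, $\sigma\p_x^2h$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $w=u\circ\Phi$, $\pi=p\circ\Phi$, $J=\det\nab\Phi$, $\A=(\nab\Phi)^{-T}$ and $\mathsf n=J\A e_2|_\Sigma=(-Y'-\p_xh,X')$. We use $\A$ to denote pulled-back derivatives, as in $\nab_\A=\A\nab$. Multiply the momentum equation by $\nab\Phi^T$ and the stress condition by $J^{-1}\nab\Phi^T$. They become
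\begin{gather*}
\nab\Phi^T\big[\dt w+(w-\dt\theta\,e_2)\cdot\nab_\A w-\diverge_\A\sg_\A w-\mathfrak f\big]+\nab\pi=0,\\
\big(\pi-\eta+\sigma\mathfrak H(\eta)-\tfrac12\operatorname{tr}\mathcal T\big)e_2-J^{-1}\nab\Phi^T(\sg_\A w+\mathcal T^\circ)\mathsf n=0.
\end{gather*}
Since $\Phi\cdot e_1=\Phi_*\cdot e_1$, the pullbacks of $\mathfrak f$ and $\mathcal T$ do not depend on the unknowns. The pressure occurs linearly and with constant coefficients. Also $J-J_*$ is linear in $\nab\theta$, and $\nab\theta=(\p_xh,0)$ on $\Sigma$. Expanding $J^{-1}$ and $\mathfrak H$ in power series gives the stated monomials.

A first variation $v$ of $w$ corresponds to the Eulerian variation $v-\theta\p_2u_*$, and similarly for the pressure. The prefactors multiply expressions that vanish at the steady state. Hence the linear terms are the pullback of \eqref{eul}. On $\Sigma$ the matrix $J_*^{-1}\nab\Phi_*^T$ sends $\nu_*$ to $e_2$. By \eqref{conf} it sends the tangent vector $Be_1$ to a multiple of $e_1$. This gives \eqref{Sdef}, and \eqref{adm} gives the bounds on $\alpha_0$ and $\alpha_1$.

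Incompressibility reads
\[
\diverge\big(J_*(\nab\Phi_*)^{-1}w\big)=\p_x\theta\,\p_yw_1-\p_y\theta\,\p_xw_1.
\]
The terms containing $u_*$ cancel by \eqref{good}, leaving $\diverge V=\diverge P$. The kinematic condition is $\dt\zeta=w\cdot\mathsf n=v\cdot\nu_*-w_1\p_xh$. On $\Sigma$ we have $v\cdot\nu_*=V_2-h\,\p_x(\omega X')$ and $w_1=\omega X'+v_1$. Thus $\dt\zeta+\p_x(\omega\zeta)=V_2+r$. Finally $\int_\Sigma V_2=\int_\Sigma P_2=-\int_\Sigma r$, so inserting $\Pi$ changes nothing.
\end{proof}

\subsection{The normal velocity}

The next result is the key gain of regularity.

\begin{prop}\label{split}
Let $1\le s\le N$ and $\varphi=\ell^2\sS\zeta$. The solution of the Stokes part of \eqref{lin} splits as $V=W+V^\flat$, where
\begin{equation}\label{flat}
W_2|_\Sigma=-\tfrac12\abs{\p_x}^{-1}\Pi\varphi_2,\qquad\norm{V^\flat}_{\X^s}\ls d_s+\abs\varphi_{s-1/2}+\norm{\varphi(0)}_{s-1/2}.
\end{equation}
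\end{prop}

\begin{proof}
For each mode $k\ne0$ put
\[
A_k=\frac{\hat\varphi_2(k)}{2ik\abs k},\qquad B_k=-\frac{\hat\varphi_1(k)}{2\abs k}-\abs kA_k,
\]
and
\[
\hat\Psi=\chi(y)(A_k+B_ky)e^{\abs ky},\qquad\hat Q=-2ikB_k\chi(y)e^{\abs ky}.
\]
Set the zero modes equal to zero, and let $W=(\p_y\Psi,-\p_x\Psi)$. Then $\diverge W=0$ and $W=0$ on $\Sigma_b$. A direct computation gives $-\Delta W+\nab Q=0$ where $\chi=1$, and
\[
Qe_2-\sg We_2=\Pi\varphi,\qquad\hat W_2=-ikA_k=-\frac{\hat\varphi_2}{2\abs k}\qquad\text{on }\Sigma.
\]
For fixed integers $i,j\ge0$, with $\nab=(\sqrt{-1}\,k,\p_y)$ on the $k$th mode,
\begin{equation}\label{Wb}
\norm{y^i\nab^j\hat W}_{L^2_y}\ls\abs k^{j-i-3/2}\abs{\hat\varphi},\qquad\norm{\hat Q}_{L^2_y}\ls\abs k^{-1/2}\abs{\hat\varphi}.
\end{equation}

Insert $(W,\ell^{-2}Q)$ into the Stokes part. By \eqref{princ}, the bulk residual is a combination, with regular coefficients, of
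\[
\dt W,\quad y\nab^2W,\quad\nab W,\quad W,\quad Q,\quad-\Delta W+\nab Q.
\]
The last term is exponentially small in $\abs k$. By \eqref{Wb} the residual is bounded in $L^2E^s$ by $C\abs\varphi_{s-1/2}$.

The boundary operator returns $\sS\zeta$ plus multiples of $W|_\Sigma$ and of the mean of $\varphi$. Since $\abs{\hat W(k,0)}\ls\abs{\hat\varphi}/\abs k$, these errors are bounded in $\Z^s$ by $C\abs\varphi_{s-1/2}$. Finally $\norm{W(0)}_{K^s}\ls\norm{\varphi(0)}_{s-1/2}$. Lemma \ref{stokes}, applied to $V^\flat=V-W$, gives \eqref{flat}.
\end{proof}

The last equation of \eqref{lin} now reads
\begin{equation}\label{scalar}
\dt\zeta+\p_x(\omega\zeta)+\tfrac12\abs{\p_x}^{-1}\Pi\varphi_2=\Pi(V_2^\flat+r).
\end{equation}
The term $\alpha_1\p_x\zeta$ does not occur in $\varphi_2$. If $\sigma=0$, then
\begin{equation}\label{phi0}
\varphi_2=2\mu(x)\zeta\ \text{ with }\ \mu\gtrsim1,\qquad\abs\varphi_{s-1/2}\ls\ep\abs\zeta_{s+1/2}+\abs\zeta_{s-1/2},
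\end{equation}
and $\norm{\varphi(0)}_{s-1/2}\ls\norm{\zeta_0}_{s+1/2}$. In particular,
\begin{equation}\label{gain}
\norm{V_2|_\Sigma}_{L^2H^{s+3/2}}\ls d_s+\norm{\zeta_0}_{s+1/2}+\abs\zeta_{s+1/2}\qquad(\sigma=0).
\end{equation}
If $\sigma>0$, then $\abs\varphi_{1/2}\ls\abs\zeta_{5/2}$, and the leading term of $\varphi_2$ is $-\sigma\ell^2\varkappa\p_x^2\zeta$. Testing \eqref{scalar} with $\abs{\p_x}^6\zeta$ and commuting the coefficients gives, for some $c_0>0$,
\begin{equation}\label{gard}
\frac d{dt}\norm{\abs{\p_x}^3\zeta}_0^2+c_0\norm\zeta_{7/2}^2\ls\norm\zeta_3^2+\norm{V_2^\flat+r}_{5/2}^2\qquad(\sigma>0).
\end{equation}

\subsection{Solvability}

For $\sigma=0$ we allow an extra transport term, replacing $r$ by $r-a\p_xh$ for a given function $a$. The Kato-Ponce inequality \cite{KP} states that
\[
\norm{[\Lambda^\varrho,a]\phi}_0\ls\norm{\p_xa}_{L^\infty}\norm\phi_{\varrho-1}+\norm a_\varrho\norm\phi_{L^\infty}.
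\]
Together with an integration by parts it gives, for $5/2\le\varrho\le N+3/2$,
\begin{equation}\label{kp}
\Big|\int_\T\abs{\p_x}^\varrho(a\p_xh)\,\abs{\p_x}^\varrho\zeta\Big|\ls\big(\norm a_2\norm\zeta_\varrho+\norm a_\varrho\norm\zeta_2\big)\norm\zeta_\varrho.
\end{equation}

\begin{lem}\label{exist}
Let $1\le s\le N$, $[\xi_0]_s<\infty$ and $F\in\D^s$, with $\diverge(V_0-G(0))=0$. Let $a,r\in L^2H^{s+3/2}\cap L^\infty H^{s+1/2}$.
\begin{enumerate}
\item If $\sigma=0$, then \eqref{lin} with the extra transport term has a unique solution in $\U^s$. It depends boundedly on the data, with a constant depending on $T$ and $a$.
\item If $\sigma>0$, $a=0$, $s=1$ and $\zeta_0\in H^3$, the same holds, and moreover $\abs\zeta_{7/2}+\norm\zeta_{L^\infty H^3}<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\bar\zeta$ with $\abs{\bar\zeta}_{s+3/2}<\infty$ and $\bar\zeta(0)=\zeta_0$. Form $V^\flat$ from $\bar\zeta$ by Proposition \ref{split}. Then solve \eqref{scalar} for $\zeta$, with $\varphi_2$ formed from $\zeta$. This scalar equation is solved by Fourier truncation, using \eqref{kp} or \eqref{gard}. The map $\bar\zeta\mapsto\zeta$ is affine and causal.

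Consider its linear part on an interval of length $\tau\le1$, acting on functions that vanish up to the left endpoint. Reflecting $\bar\zeta$ across the right endpoint shows that \eqref{flat} holds with a constant independent of $\tau$. Hence
\[
\norm\zeta_{L^\infty H^{s+3/2}}+\norm{V_2^\flat}_{L^\infty H^{s+1/2}}\le C\abs{\bar\zeta}_{s+3/2}.
\]
Reading $\dt\zeta$ from \eqref{scalar}, we get $\abs\zeta_{s+3/2}\le C\tau^{1/2}\abs{\bar\zeta}_{s+3/2}$. So there is a unique fixed point, obtained interval by interval. It has $\sS\zeta\in\Z^s$, and Lemma \ref{stokes} gives $V\in\X^s$. The last equation of \eqref{lin} and \eqref{trace} then give $\dt\zeta\in L^\infty H^{s+1/2}$.
\end{proof}

\section{Estimates of the nonlinearities}\label{s_non}

\begin{prop}\label{nonlin}
Let $\sigma=0$ and $n\in\{N-1,N\}$. If $\G_n(\xi)$ and $\G_n(\xi')$ are small, then
\begin{equation}\label{nl1}
\N_n(F(\xi)-F(\xi'))\ls(\G_n(\xi)+\G_n(\xi'))\,\G_n(\xi-\xi').
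\end{equation}
The same bound holds for each component of $F$. For any $\xi$ and $\xi'$,
\begin{equation}\label{nl2}
\N_n(0,0,0,v_1\p_xh')\ls\G_n(\xi)\G_n(\xi'),\qquad\norm{v_1\p_xh'}_{L^1H^{N+1/2}}\ls\G_{N-1}(\xi)\G_N(\xi').
\end{equation}
\end{prop}

\begin{proof}
The definition of $\mathcal E$ gives $\norm{\nab\theta}_{K^s}\ls\norm\zeta_{s+3/2}$ and $\norm{\dt\theta}_{K^s}\ls\norm{\dt\zeta}_{s+1/2}$. Hence $\norm v_{\X^s}\ls\norm\xi_{\U^s}$. By \eqref{trace} and interpolation, $\norm\xi_{\U^s}$ controls
\begin{equation}\label{list}
\begin{aligned}
&\nab\theta,\ \dt\theta,\ v&&\text{in }(L^2\cap L^\infty)K^s,&\qquad&\nab v&&\text{in }L^2K^s,\\
&\nab^2\theta,\ \nab\dt\theta&&\text{in }(L^2\cap L^\infty)E^s,&&\dt v,\ \nab^2v&&\text{in }L^2E^s,\\
&\p_xh&&\text{in }\Z^s\cap L^\infty H^{s+1/2}\cap C^{1/2}H^s,&&\nab v|_\Sigma&&\text{in }\Z^s.
\end{aligned}
\end{equation}

Write a monomial of degree $d$ as a $d$-linear map. Split it into $d$ pieces $B_i$, where in $B_i$ the $i$th factor has the largest horizontal frequency, ties being broken by index. The output frequency of $B_i$ is at most $d$ times that of its $i$th factor. We use Young's inequality $\ell^2*\ell^1\subset\ell^2$ for the Fourier coefficients and the embedding $H^1(-1,0)\subset L^\infty$. At each time, these bound $B_i$ in $E^s$ by the $i$th factor at level $s$ and the others at level $1$, provided all factors but one are measured in the spaces $K$. The same argument applies to products in $H^s(\T)$ and $H^{s+1/2}(\T)$.

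By Proposition \ref{form} and \eqref{list}, every monomial of $f$ has this form, with one factor in $L^2$ in time and the others in $L^\infty$. So do the monomials of $P$, $\dt P$, $\diverge P$ and $\nab\diverge P$, where we use $\diverge P=\p_x\theta\,\p_yv_1-\p_y\theta\,\p_xv_1$. By \eqref{K} these control $G$ in $\X^s$. For $g$ we also apply the product bound to time differences, and use that $C^{1/2}$ functions of time are multipliers on $H^{1/4}$. For $r$ we use \eqref{trace}.

Each $B_i$ commutes with multiplication by functions of $t$, and $\abs{\dt\wt^j}\ls\wt^j$. For $i'\ne i$ and $\abs j,\abs{j'}\le N$ we therefore have
\begin{equation}\label{tame}
\norm{\wt^{j+j'}B_i(\xi_1,\dots,\xi_d)}_{\D^s}\le C^d\norm{\wt^j\xi_i}_{\U^s}\norm{\wt^{j'}\xi_{i'}}_{\U^1}\prod_{l\ne i,i'}\norm{\xi_l}_{\U^1}.
\end{equation}
The coefficients of the series also grow at most geometrically. Take $(s,j,j')=(n,-4,4)$ and $(n-2,0,N-6)$, note that $N-6\ge4$, and sum over $d$. This proves \eqref{nl1} and the first bound in \eqref{nl2}. For the second, start from
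\[
\norm{v_1\p_xh'}_{N+1/2}\ls\norm{v_1}_{N+1/2}\norm{h'}_2+\norm{v_1}_1\norm{h'}_{N+3/2}
\]
and apply Cauchy-Schwarz in time with the weights $\wt^{\pm4}$.
\end{proof}

\section{General a priori estimates}\label{s_ap}

In this section we assume either $\sigma>0$, or $\sigma=0$ and \eqref{nostag}.

\subsection{Energy-dissipation estimate}

The basic energy identity controls a low norm, up to a small multiple of a higher one.

\begin{prop}\label{energy}
Let $\xi$ solve \eqref{lin}, with $\xi\in\U^1$ and, if $\sigma>0$, $\abs\zeta_{7/2}<\infty$. Suppose
\[
\mathfrak d\ge d_1+\norm{\zeta_0}_1+\norm r_{L^2H^1},\qquad Z\ge\abs\zeta_{3/2}+\norm\zeta_{L^\infty H^1}.
\]
Then
\begin{equation}\label{low}
\abs\zeta_0\ls\mathfrak d+\mathfrak d^{1/4}Z^{3/4}+\ep^{1/4}Z.
\end{equation}
\end{prop}

\begin{proof}
Subtracting $G$ from $V$ changes $f$, $g$ and $r$ by terms controlled by $\mathfrak d$, so we may assume $G=0$. For divergence-free $\psi$ vanishing on $\Sigma_b$,
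\begin{equation}\label{weak}
\int_\Omega\sM\dt V\cdot\psi+\mathfrak a(V,\psi)+\int_\Sigma\sS\zeta\cdot\psi=\int_\Omega f\cdot\psi-\int_\Sigma g\cdot\psi,
\end{equation}
where $\mathfrak a$ is the bounded coercive form \eqref{aform}.

\emph{Step 1 -- Energy.} Take $\psi=V$. Since $V_2|_\Sigma$ has mean zero,
\[
\int_\Sigma(\sH\zeta)V_2=\frac12\frac d{dt}\int_\Sigma\zeta\,\sH\zeta+\int_\Sigma\sH\zeta\,\p_x(\omega\zeta)-\int_\Sigma\sH\zeta\,\Pi r.
\]
We claim that the middle integral is $O(\ep\norm\zeta_1^2)$. If $\sigma=0$, it equals $\frac12\int\omega X''\zeta^2/X'^2$, and $\omega X''=(U\circ X)'=O(\ep)$. If $\sigma>0$, integration by parts gives a quadratic form in $(\zeta,\p_x\zeta)$ whose coefficients are multiples of $U'$, $U''$ and $U\eta_*''$. Differentiating $u_*\cdot e_2=U\eta_*'$ along the surface shows that $U\eta_*''=O(\ep)$. This proves the claim.

The terms with $\alpha_0$ and $\alpha_1$ are $O(\ep\norm\zeta_1\norm V_{H^1})$. Hence $\mathsf E=\norm V_{L^\infty L^2}+\norm V_{L^2H^1}$ satisfies
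\[
\mathsf E^2\ls\mathfrak d^2+\mathfrak dZ+\ep Z^2.
\]

\emph{Step 2 -- Control of the surface.} Take $\psi=(\p_y\Psi,-\p_x\Psi)$ with $\Psi=-\mathcal E\p_x^{-1}\zeta$. Then $\psi_2|_\Sigma=\zeta$, $\norm\psi_{H^1}\ls\norm\zeta_{1/2}$ and $\norm{\dt\psi}_{L^2}\ls\norm{\dt\zeta}_{-1/2}$. Integrate \eqref{weak} in time and move $\dt$ onto $\psi$ in the first term. This gives
\[
\norm\zeta_{L^2L^2}^2\ls\int_0^T\!\!\int_\Sigma\zeta\,\sH\zeta\ls(\mathsf E+\mathfrak d+\ep Z)Z.
\]
The last equation of \eqref{lin} gives $\norm{\dt\zeta}_{L^2H^{-1}}\ls\norm\zeta_{L^2L^2}+\mathsf E+\mathfrak d$. These bounds and Young's inequality yield \eqref{low}.
\end{proof}

\subsection{Absorption and decay without surface tension}

\begin{thm}\label{lindecay}
Let $\sigma=0$ and $1\le s\le N$. A solution $\xi\in\U^s$ of \eqref{lin} satisfies
\begin{equation}\label{Zest}
\norm\zeta_{L^\infty H^{s+1}}+\abs\zeta_{s+1/2}\ls d_s+\norm{\zeta_0}_{s+1}+\norm r_{L^2H^{s+3/2}}.
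\end{equation}
If $j\ge0$ is an integer, $s+j+2\le N$ and $\xi\in\U^{s+j+1}$, then
\begin{equation}\label{west}
\norm{\wt^j\xi}_{\U^s}\ls[\xi_0]_{s+j+1}+\norm{\wt^jF}_{\D^{s+j+2}}.
\end{equation}
\end{thm}

\begin{proof}
Call the left side of \eqref{Zest} $Z$ and the right side $\mathfrak d$. Test \eqref{scalar} with $\abs{\p_x}^{2s+2}\zeta$. The transport term drops out because $\omega$ is constant. By \eqref{phi0}, the damping term is
\[
\int_\T\abs{\p_x}^{s+1/2}(\mu\zeta)\,\abs{\p_x}^{s+1/2}\zeta\ge c_0\norm\zeta_{s+1/2}^2-C\norm\zeta_{s-1/2}^2.
\]
The right side is at most $C\norm{V_2^\flat+r}_{s+3/2}\norm\zeta_{s+1/2}$. We integrate in time, read $\dt\zeta$ from \eqref{scalar}, and use \eqref{flat} and \eqref{phi0}. This gives
\[
Z\ls\mathfrak d+\norm{V^\flat}_{\X^s}+\abs\zeta_{s-1/2}\ls\mathfrak d+\ep Z+\abs\zeta_{s-1/2}.
\]
The term $\ep Z$ is absorbed. Interpolating $\abs\zeta_{s-1/2}$ between $\abs\zeta_0$ and $Z$ gives $Z\ls\mathfrak d+\abs\zeta_0$. Now \eqref{low}, Young's inequality and the smallness of $\ep$ prove \eqref{Zest}.

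Apply \eqref{Zest} at level $s+1$. It bounds $\abs\zeta_{s+3/2}$, hence $\norm{\sS\zeta}_{\Z^s}$, and hence $\norm V_{\X^s}$ by Lemma \ref{stokes}. The last equation of \eqref{lin} then bounds $\dt\zeta$ in $L^\infty H^{s+1/2}$. This is \eqref{west} for $j=0$.

For $j\ge1$, the pair $\wt^j\xi$ solves \eqref{lin} with forcing
\[
\wt^jF+j\wt^{j-1}(\sM V,0,0,\zeta).
\]
The second term is bounded in $\D^{s+2}$ by $C\norm{\wt^{j-1}\xi}_{\U^{s+1}}$. Induction on $j$ finishes the proof.
\end{proof}

\section{The problem without surface tension}\label{s_zero}

\subsection{The two-tier estimate}

\begin{thm}\label{twotier}
Let $\sigma=0$ and assume \eqref{nostag}. There is $\delta_1>0$ with the following property. Let $\G_N(\bar\xi)=\delta\le\delta_1$, $a=\bar v_1|_\Sigma$ and $n\in\{N-1,N\}$. Suppose $\xi\in\U^n$ solves \eqref{lin} with $r$ replaced by $r-a\p_xh$. Then
\[
\G_n(\xi)\ls[\xi_0]_n+\N_n(F)+\norm r_{L^1H^{n+3/2}}.
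\]
\end{thm}

\begin{proof}
Let $M$ be the right side plus $\delta\G_n(\xi)$. We may assume it is finite, since $T<\infty$.

\emph{Step 1 -- The bounded and decaying norms.} By \eqref{nl2}, $\N_n(0,0,0,a\p_xh)\ls\delta\G_n(\xi)$. We regard $a\p_xh$ as a forcing term and apply \eqref{west} with $(s,j)=(n-2,0)$ and $(1,N-6)$. Since $N-3\le n-2$, this gives
\begin{equation}\label{tier1}
\norm\xi_{\U^{n-2}}+\norm{\wt^{N-6}\xi}_{\U^1}\ls M.
\end{equation}

\emph{Step 2 -- The growing norm.} For $(s,j)=(n-1,0)$ and $(n,2)$ we claim that
\begin{equation}\label{tier2}
\norm{\wt^{-j-2}\xi}_{\U^s}\ls M',\qquad M'=M+\norm{\wt^{-j}\xi}_{\U^{s-1}}.
\end{equation}
The pair $\wt^{-j}\xi$ solves the Stokes part with the additional force $-j\wt^{-j-1}\sM V$, whose $L^2E^s$ norm is at most $CM'$. So \eqref{gain} gives
\[
\norm{\wt^{-j}V_2}_{L^2H^{s+3/2}}\ls M'.
\]

We now treat $a\p_xh$ as a transport term. The definition of $\G$ and \eqref{trace} give
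\[
\int_0^T\norm a_2\ls\delta,\qquad\int_0^T\norm a_{s+3/2}\norm\zeta_2\ls\norm{\wt^{-4}\bar\xi}_{\U^N}\norm{\wt^4\xi}_{\U^1}\ls M.
\]
Since $\omega$ is constant, \eqref{kp} and Gronwall's inequality yield
\[
\norm{\zeta(t)}_{s+3/2}\ls M+\int_0^t\norm{V_2}_{s+3/2}\ls\wt^{j+1/2}M'.
\]
This bounds $\wt^{-j-2}\zeta$ in $(L^2\cap L^\infty)H^{s+3/2}$. The last equation of \eqref{lin} bounds its time derivative in $L^2H^{s+1/2}$. Lemma \ref{stokes} then bounds $\wt^{-j-2}V$ in $\X^s$. Finally, \eqref{trace} and the same equation bound the time derivative in $L^\infty H^{s+1/2}$. This proves \eqref{tier2}.

\emph{Step 3 -- Conclusion.} Combining \eqref{tier1} with the two cases of \eqref{tier2} gives $\G_n(\xi)\ls M$. For small $\delta_1$ the term $\delta\G_n(\xi)$ is absorbed.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $T\ge1$ and put $\delta=C_1[\xi_0]_N$. Let $\mathfrak B$ be the set of $\xi\in\U^N$ with
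\[
V|_{\Sigma_b}=0,\qquad\int_\T\zeta=0,\qquad\xi(0)=\xi_0,\qquad\G_N(\xi)\le\delta.
\]
For large $C_1$ this set contains $(e^{t(\Delta-1)}V_0,e^{-t}\zeta_0)$, where $\Delta$ has Dirichlet conditions on $\Sigma_b$ and Neumann conditions on $\Sigma$. By weak lower semicontinuity of the norms, $\mathfrak B$ is complete for the metric given by $\G_{N-1}$.

For $\bar\xi\in\mathfrak B$, let $\xi$ solve \eqref{lin} with $f,g,G$ evaluated at $\bar\xi$ and with $r=-\bar v_1\p_xh$. The condition $\diverge(V_0-G(0))=0$ holds because $\bar\xi(0)=\xi_0$ and $\diverge u_0=0$. Lemma \ref{exist} therefore provides $\xi\in\U^N$. Theorem \ref{twotier} and \eqref{nl1} give
\[
\G_N(\xi)\ls[\xi_0]_N+\delta^2.
\]
So $\xi\in\mathfrak B$ if $C_1$ is large and $\delta_0$ is small.

Let $\bar\xi'\in\mathfrak B$ have image $\xi'$. The difference $\xi-\xi'$ has zero initial data. It solves the same kind of problem, with transport coefficient $\bar v_1$ and kinematic source $-(\bar v_1-\bar v_1')\p_xh'$. Theorem \ref{twotier} with $n=N-1$, together with \eqref{nl1} and \eqref{nl2}, gives
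\[
\G_{N-1}(\xi-\xi')\ls\delta\,\G_{N-1}(\bar\xi-\bar\xi').
\]
The map is thus a contraction. Its fixed point solves \eqref{ns} by Proposition \ref{form}. The same difference estimate proves uniqueness among solutions with small $\G_N$. All constants are independent of $T$, so we may let $T\to\infty$. The pointwise bound follows from \eqref{trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stag}]
Problem \eqref{eul} is \eqref{lin} with $F=0$. Under \eqref{nostag}, the bound follows from \eqref{Zest} with $s=3$ and a density argument.

Now suppose $U$ has a zero, so that $X(x)=x$ and $\zeta=h$. Let $\phi_t$ be the flow of $U$. The solution of $\dt z+\p_x(Uz)=0$ with $z(0)=\zeta_0$ satisfies $(z\circ\phi_t)\,\phi_t'=\zeta_0$. Lemma \ref{exist} with $s=3/2$ and \eqref{gain} with $s=5/2$ give $\norm{V_2}_{L^2H^4}\le C_T\norm{\zeta_0}_3$. Hence
\[
\norm{\zeta(T)-z(T)}_4\le C_T\norm{\zeta_0}_3.
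\]

Take $\zeta_0=k^{-5}\p_x(\rho\sin kx)$ with a bump function $\rho$, and let $k\to\infty$. Then $\norm{\zeta_0}_3\to0$, while
\[
\norm{\zeta_0}_4^2\to\frac12\int\rho^2,\qquad\norm{z(T)}_4^2\to\frac12\int\rho^2(\phi_T')^{-9}.
\]
So the map $\zeta_0\mapsto\zeta(T)$ has norm at least $\sup(\phi_T')^{-9/2}$ on $H^4$. If $U(x)\ne0$, then $\phi_T(x)$ tends to a zero of $U$, and so $\phi_T'(x)=U(\phi_T(x))/U(x)\to0$. The operator norms are therefore unbounded in $T$. The Banach-Steinhaus theorem completes the proof.
\end{proof}

\section{The fixed surface tension problem}\label{s_pos}

\begin{proof}[Proof of Theorem \ref{tension}]
We use the norm
\begin{equation}\label{tnorm}
\norm\xi_\sigma=\norm\xi_{\U^1}+Z,\qquad Z=\abs\zeta_{7/2}+\norm\zeta_{L^\infty H^3}.
\end{equation}
For a solution of \eqref{lin} put
\[
\mathfrak d=\norm{V_0}_{K^1}+\norm{\zeta_0}_3+\norm F_{\D^1}+\norm r_{L^2H^{5/2}}.
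\]
Integrate \eqref{gard}, read $\dt\zeta$ from \eqref{scalar}, and apply \eqref{flat} with $s=1$. This gives $Z\ls\mathfrak d+\abs\zeta_3$. Interpolation gives $Z\ls\mathfrak d+\abs\zeta_0$, and then \eqref{low} gives $Z\ls\mathfrak d$. Since $\norm{\sS\zeta}_{\Z^1}\ls Z$, Lemma \ref{stokes} and the last equation of \eqref{lin} yield $\norm\xi_\sigma\ls\mathfrak d$, with no loss of derivatives.

Multiplying $\xi$ by $e^{\lambda t}$ adds $\lambda e^{\lambda t}(\sM V,0,0,\zeta)$ to the forcing. For small $\lambda>0$ this term is absorbed. So the estimate persists with the weight $e^{\lambda t}$ on $\xi$ and $F$.

The multilinear bound \eqref{tame} with $s=1$ holds with this weight on one factor. It also covers the monomials containing $\p_x^2h$, because $\norm{\p_x^2h}_{\Z^1}\ls Z$. Moreover,
\[
\norm{v_1\p_xh}_{L^2H^{5/2}}\ls\norm{v_1}_{L^2H^{5/2}}\norm h_{L^\infty H^2}+\norm{v_1}_{L^\infty H^1}\norm h_{L^2H^{7/2}}.
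\]
Hence the map that sends $\bar\xi$ to the solution of \eqref{lin} with forcing $F(\bar\xi)$ is a contraction in the norm $\norm{e^{\lambda t}\,\cdot\,}_\sigma$. It acts on the set of $\xi$ with $\xi(0)=\xi_0$ and with norm at most a fixed multiple of $\norm{V_0}_{K^1}+\norm{\zeta_0}_3$. This set contains $(e^{t(\Delta-1)}V_0,e^{-t\Lambda}\zeta_0)$. The constants do not depend on $T$, which gives the global solution and its decay. The unweighted difference estimate gives uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ex}]
(1) We use the following result of \cite{KT}. In two dimensions, for $\sigma\ge0$, $c\ne0$ and any integer $s\ge2$, every small inclination and small $(\mathfrak f,\mathcal T)\in H^s(\T)\times H^{s+1/2}(\T)$ generate a periodic traveling wave. The wave depends continuously on these data in Sobolev spaces of order at least $s$, and it reduces to the rest state when they vanish. For large $s$ and small data, $u_*$ is therefore close to $-ce_1$ in $C^{m+1}$, and \eqref{adm} and \eqref{nostag} hold.

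(2) Over a flat bottom, the parabolic shear flow has constant $U\ne0$. It is $(R,\ep_0/2)$-admissible for small $\gamma$. It suffices to show that it persists when $b$ is perturbed.

After flattening, the steady problem is a smooth equation for $(w,\pi,\eta)\in H^\varrho\times H^{\varrho-1}\times H^{\varrho+1/2}$, with $\varrho$ large, $w|_{\Sigma_b}=0$ and the mean of $\eta$ fixed. It takes values in the subspace of $H^{\varrho-2}\times H^{\varrho-1}\times H^{\varrho-3/2}\times H^{\varrho-1/2}$ on which the second and fourth components have equal integrals. Its linearization is
\[
(V,q,\zeta)\mapsto(\sL V+\nab q,\ \diverge V,\ qe_2-\sB V-\sS\zeta,\ V_2-U\p_x\zeta).
\]
Without the compact term $\sS\zeta$ this map is an isomorphism: solve the Stokes problem, then integrate in $x$. An element of the kernel is a time-independent solution of \eqref{lin} with $F=0$. It vanishes because \eqref{Zest} is uniform in $T$. The implicit function theorem now gives the nearby steady flows.

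(3) Solve the steady Navier-Stokes equations in the fixed domain $\Omega_*$ with $\mathfrak f=0$, with $u_*=-ce_1$ on the bottom and $u_*=\omega(1,\eta_*')$ on the top, for a constant $\omega\ne0$. These boundary values are tangential. For small $\abs\omega+\abs c$, the contraction principle gives a smooth solution of size $O(\abs\omega+\abs c)$. Put $\mathcal T=S_*-(\eta_*-\sigma\mathfrak H(\eta_*))I$ on the surface. The result is an admissible steady solution of \eqref{ns} with $U\equiv\omega$.
\end{proof}

\appendix

\section{Estimates for the Stokes problem}

For fields $V$ and $\psi$ on $\Omega$, let $\tilde v$ and $\tilde\psi$ be the corresponding fields on $\Omega_*$, as in Section \ref{s_lin}. Define
\begin{equation}\label{aform}
\mathfrak a(V,\psi)=\int_{\Omega_*}\tfrac12\sg\tilde v:\sg\tilde\psi+(u_*\cdot\nab\tilde v+\tilde v\cdot\nab u_*)\cdot\tilde\psi.
\end{equation}
The field $u_*$ is divergence free and tangent to $\p\Omega_*$, and $\nab u_*=O(\ep)$. Korn's inequality therefore gives $\mathfrak a(V,V)\gtrsim\norm V_{H^1}^2$ when $V|_{\Sigma_b}=0$.

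We use the classical estimate for the stationary Stokes system in $\Omega_*$ with bulk force $f$, stress $g$ on top and no slip below \cite{SS,B81}:
\begin{equation}\label{ell}
\norm{\tilde v}_{H^2}+\norm q_{H^1}\ls\norm f_{L^2}+\norm g_{1/2}.
\end{equation}

\begin{lem}\label{stokes}
Let $0\le s\le N$. Suppose $V_0$ and $G$ vanish on $\Sigma_b$ and $\diverge(V_0-G(0))=0$. Then the Stokes part of \eqref{lin} with $\zeta=0$ has a solution with $\norm V_{\X^s}\ls d_s$. It is unique in $\X^0$ and depends causally on the data.
\end{lem}

\begin{proof}
By \eqref{trace} we may subtract $G$ and assume $G=0$. Uniqueness and causality follow from the energy identity.

\emph{Step 1 -- The case $s=0$.} Let $A$ be the self-adjoint Stokes operator defined by the first term of \eqref{aform}. By the spectral theorem and \eqref{ell}, $e^{-tA}V_0$ is bounded in $\X^0$ by $C\norm{V_0}_{H^1}$. Subtracting it, we may assume $V_0=0$. Extend $f$ and $g$ by zero outside $(0,T)$, which is a bounded operation on $H^{1/4}$.

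Take the Laplace transform in time, with variable $z$ in $\{\operatorname{Re}z\ge0\}$. The Lax-Milgram theorem gives a solution $\hat V$ that is holomorphic in $z$. Testing with $\hat V$ and taking real and imaginary parts gives
\[
(1+\abs z)\norm{\hat V}_{L^2}^2+\norm{\hat V}_{H^1}^2\ls\norm{\hat f}_{L^2}\norm{\hat V}_{L^2}+\norm{\hat g}_0\norm{\hat V}_{L^2}^{1/2}\norm{\hat V}_{H^1}^{1/2}.
\]
Together with \eqref{ell}, this yields
\[
(1+\abs z)\norm{\hat V}_{L^2}+\norm{\hat V}_{H^2}\ls\norm{\hat f}_{L^2}+(1+\abs z)^{1/4}\norm{\hat g}_0+\norm{\hat g}_{1/2}.
\]
The Paley-Wiener theorem gives the result.

\emph{Step 2 -- Horizontal derivatives.} Let $\Lambda_\kappa=(\kappa^2-\p_x^2)^{1/2}$ with $\kappa\ge1$. This operator commutes with $\dt$, $\nab$ and $\diverge$. Hence $\Lambda_\kappa^sV$ should solve the same problem with each coefficient $a$ of $\sM$, $\sL$ and $\sB$ replaced by $\Lambda_\kappa^sa\Lambda_\kappa^{-s}$. The symbol satisfies
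\[
\abs{\frac{(\kappa^2+k^2)^{s/2}}{(\kappa^2+l^2)^{s/2}}-1}\ls\kappa^{-1}(1+\abs{k-l})^{s+1}.
\]
So $\Lambda_\kappa^sa\Lambda_\kappa^{-s}-a$ has norm $O(\kappa^{-1})$ on $L^2(\T)$ and on $H^{1/2}(\T)$, uniformly in $y$. For a fixed large $\kappa$, Step 1 and a Neumann series solve the conjugated problem in $\X^0$. Applying $\Lambda_\kappa^{-s}$ gives the solution in $\X^s$.
\end{proof}

\end{document}
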